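# A short proof of the Qin–Shen theorem on eventually homological isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An essentially surjective eventually homological isomorphism with both adjoints induces equivalences of singularity categories, stable categories of Gorenstein projective modules, and Gorenstein defect categories. It also preserves and reflects three homological conjectures. We give a short proof that uses the adjoints only to know that the functor is exact. The proof also covers the case where the given linear isomorphisms of Ext groups are not assumed to be induced by the functor.

## 1. Introduction

Algebras are finite dimensional over a field $k$, and modules are finitely generated left modules. For an algebra $R$ put
$$D_{sg}(R)=D^b(\operatorname{mod}R)/K^b(\operatorname{proj}R),\qquad {}^\perp R=\{M:\operatorname{Ext}^{>0}_R(M,R)=0\}.$$

A module is *Gorenstein projective* if it is a cycle module of an exact complex $P$ of projectives with $\operatorname{Hom}_R(P,R)$ exact. Truncations of $P$ resolve its cycle modules, so the last condition says that all of these lie in ${}^\perp R$. The canonical triangle functor $\underline{\operatorname{Gproj}}\,R\to D_{sg}(R)$ is fully faithful [Bu, BJO]. We write $\mathcal G_R$ for its essential image. The *Gorenstein defect category* is $D_{def}(R)=D_{sg}(R)/\mathcal G_R$.

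We regard the following conjectures as properties of an individual algebra. (A counterexample to the last two is announced in [OA].)

- **GSC** (Gorenstein symmetry): $\operatorname{id}{}_RR<\infty$ if and only if $\operatorname{id}R_R<\infty$.
- **ARC** (Auslander–Reiten): every $M\in{}^\perp R$ with $\operatorname{Ext}_R^{>0}(M,M)=0$ is projective.
- **GPC** (Gorenstein projective): every Gorenstein projective $M$ with $\operatorname{Ext}_R^{>0}(M,M)=0$ is projective.

**Theorem.** *Let $F:\operatorname{mod}A\to\operatorname{mod}B$ be exact and essentially surjective. Suppose that $F$ is an eventually homological isomorphism: for some $t\ge1$,*
$$\operatorname{Ext}^j_A(X,Y)\cong\operatorname{Ext}^j_B(FX,FY)\qquad\text{for all }X,Y\text{ and all }j>t.\tag{E}$$
*Here (E) may be read in either of two ways:*

*(i) the maps induced by $F$ are isomorphisms;*

*(ii) $F$ is $k$-linear and the two sides are isomorphic as vector spaces, with no naturality assumed.*

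*Then $F$ induces triangle equivalences*
$$D_{sg}(A)\simeq D_{sg}(B),\qquad \underline{\operatorname{Gproj}}\,A\simeq\underline{\operatorname{Gproj}}\,B,\qquad D_{def}(A)\simeq D_{def}(B).$$
*Each of GSC, ARC and GPC holds for $A$ if and only if it holds for $B$.*

A functor with both adjoints is exact, so this gives Theorem I of Qin [Q]. Section 4 shows that the statement becomes false if either linearity requirement in (ii) is dropped.

### Previous work

Psaroudakis, Skartsæterhagen and Solberg [PSS] introduced eventually homological isomorphisms. They proved that essentially surjective ones preserve and reflect Gorensteinness, and they obtained the singular equivalence for functors $X\mapsto eX$ with $e$ an idempotent.

The general theorem is due to Qin [Q], whose paper was published jointly with Shen [QS]. Our numbering and comparisons refer to the arXiv version [Q]. That proof derives the adjoint triple on unbounded derived categories, restricts the functors to bounded and perfect complexes, and studies the cone of the counit. Its Gorenstein part uses Watts' theorem, a further left adjoint, complexes of finite Gorenstein projective dimension, and the non-negative and stable functors of [HP, CHQW]. The two directions of transfer are treated by different arguments.

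Recently Han, Qin and Wang [HQW] redefined the notion so that the isomorphisms are induced by the functor, and developed it for derived categories. They obtain singular equivalences using tensor-perfect complexes of bimodules, and they transfer ARC along singular equivalences of 3-adjoint type.

### What is new

Our proof constructs no functor from $B$ to $A$. It uses no adjunctions, bimodules, unbounded derived categories or stable functors. Two observations replace them.

1. Morphism groups in $D_{sg}$ are colimits of high-degree Ext groups. These colimits can be computed from any resolution by modules of finite projective dimension, and $F$ preserves such resolutions.
2. An object lies in $\mathcal G_R$ exactly when all its shifts come from ${}^\perp R$. Hence a single comparison of ${}^\perp A$ with ${}^\perp B$ gives both Gorenstein equivalences, ARC and GPC.

We also prove that (ii) implies (i) after increasing $t$. This was known for $X\mapsto eX$ [PSS, Corollary 3.12] and appears to be new in general. It is needed for reading (ii): the long exact sequence argument in [Q, Theorem 3.4] tacitly uses that the isomorphism is the one induced by $F$.

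Some ingredients are known, and we reprove them. Lemma 1 is a variant of Mislin's description of complete cohomology [M] and of the description of $D_{sg}$ as a stabilization [KV, Be]. Formula (1) is well known [Bu, Or]. Lemma 2(a) recasts a familiar description of Gorenstein projectives (compare [Be] and [HP, Lemma 5.1]), and the presilting viewpoint comes from [CHQW]. The dimension comparison (2) is in [PSS, Theorem 4.3], and the first implication in (4) is [Q, Lemma 3.5].

## 2. Two lemmas on singularity categories

We identify $\operatorname{Ext}^j_R(X,Y)$ with $\operatorname{Hom}_{D^b}(X,Y[j])$ and write Yoneda products as compositions. Besides the embedding that defines $D_{def}$, we use only the following basic facts about $D_{sg}(R)$.

- Every morphism is a fraction $as^{-1}$, where $a$ and $s$ are morphisms in $D^b$ and $s$ has perfect cone. A morphism of $D^b$ becomes zero exactly when it factors through a perfect complex.
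- A module becomes zero exactly when it has finite projective dimension. Syzygies satisfy $\Omega M\cong M[-1]$.
- Every object is isomorphic to a shift of a module, as one sees by truncating a projective resolution.

**Lemma 1.** *Let $X,Y$ be $R$-modules and $i\in\mathbb Z$. Suppose given exact sequences*
$$0\to Y_{n+1}\to P_n\to Y_n\to0\qquad(n\ge0)$$
*with $Y_0=Y$ and $\operatorname{pd}P_n<\infty$. Their connecting morphisms form a direct system with terms $T_n=Y_n[i+n]$. Let $w_n:T_0\to T_n$ be the composite. Then the map*
$$\varinjlim_n\operatorname{Ext}^{i+n}_R(X,Y_n)\longrightarrow\operatorname{Hom}_{D_{sg}(R)}(X,Y[i]),\qquad \xi\longmapsto w_n^{-1}\xi,$$
*is an isomorphism.*

*Proof.* Each $P_n$ is perfect, so $w_n$ is invertible in $D_{sg}(R)$ and the map is defined. If $Q$ is perfect, then $\operatorname{Hom}_{D^b}(Q,T_n)=0$ for large $n$, for degree reasons.

For surjectivity, take a fraction $as^{-1}$ with $a:Z\to T_0$ and a triangle $Q\to Z\xrightarrow{s}X\to Q[1]$, where $Q$ is perfect. For large $n$ the morphism $w_na$ vanishes on $Q$, so $w_na=\xi s$ for some $\xi:X\to T_n$. Thus $as^{-1}=w_n^{-1}\xi$.

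For injectivity, suppose that $\xi:X\to T_n$ vanishes in $D_{sg}(R)$. Then $\xi$ factors through a perfect complex, so its composite with $T_n\to T_m$ is zero for large $m$. ∎

Take the $P_n$ projective. If $X=M\in{}^\perp R$ and $i>0$, all transition maps in the colimit are bijective. Hence
$$\operatorname{Ext}^i_R(M,Y)\xrightarrow{\ \sim\ }\operatorname{Hom}_{D_{sg}(R)}(M,Y[i])\qquad(M\in{}^\perp R,\ i>0).\tag{1}$$
This has two consequences for $M\in{}^\perp R$. First, $\operatorname{Ext}_R^{>0}(M,Y)=0$ whenever $\operatorname{pd}Y<\infty$. Second, $M$ is zero in $D_{sg}(R)$ only if $\operatorname{Ext}^1_R(M,-)=0$, that is, only if $M$ is projective.

Let $\mathcal U_R$ be the class of objects of $D_{sg}(R)$ isomorphic to a module in ${}^\perp R$. Call an object $X$ *presilting* if $\operatorname{Hom}(X,X[i])=0$ for all $i>0$.

**Lemma 2.**

*(a) An object $X$ lies in $\mathcal G_R$ if and only if $X[n]\in\mathcal U_R$ for all $n\in\mathbb Z$.*

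*(b) ARC holds for $R$ if and only if $\mathcal U_R$ contains no nonzero presilting object. The same is true for GPC and $\mathcal G_R$.*

*Proof.* (a) The class $\mathcal G_R$ is closed under shifts and contained in $\mathcal U_R$. Conversely, suppose that $X[n]\cong M_n$ with $M_n\in{}^\perp R$ for every $n$. By (1), an isomorphism $M_{n+1}\to M_n[1]$ in $D_{sg}(R)$ is the connecting morphism of an exact sequence
$$0\to M_n\to P^n\to M_{n+1}\to0.$$
The module $P^n$ lies in ${}^\perp R$, since both end terms do. It is zero in $D_{sg}(R)$, since the connecting morphism is invertible there. So $P^n$ is projective. Splicing these sequences shows that $M_0$ is Gorenstein projective.

(b) By (1), a module $M\in{}^\perp R$ is presilting in $D_{sg}(R)$ exactly when $\operatorname{Ext}_R^{>0}(M,M)=0$. It is zero there exactly when it is projective. ∎

## 3. Proof of the theorem

### Step 1. Homological dimensions and GSC

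Let $d\ge t$. By (E) and essential surjectivity, $\operatorname{Ext}_A^{d+1}(X,-)$ vanishes if and only if $\operatorname{Ext}_B^{d+1}(FX,-)$ does. The same holds in the other variable. Thus
$$\operatorname{pd}X\le d\iff\operatorname{pd}FX\le d,\qquad \operatorname{id}X\le d\iff\operatorname{id}FX\le d.\tag{2}$$

The condition $\operatorname{id}{}_RR<\infty$ says that every module of finite projective dimension has finite injective dimension. By $k$-duality, $\operatorname{id}R_R<\infty$ says that every module of finite injective dimension has finite projective dimension. By (2) and essential surjectivity, each condition holds for $A$ exactly when it holds for $B$. This proves the assertion about GSC.

### Step 2. The functor induces isomorphisms on $\operatorname{Ext}^j$ for $j\ge2t+2$

Under (i) there is nothing to prove. Under (ii) the two spaces have the same finite dimension, so it suffices to prove injectivity.

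Put $n=t+1$ and $m=j-n-1\ge t$. Let $V$ be an $m$-th syzygy of $X$ and $U$ an $n$-th cosyzygy of $Y$. Let $p\in\operatorname{Ext}_A^m(X,V)$ and $q\in\operatorname{Ext}_A^n(U,Y)$ be the classes of the truncated resolutions. By dimension shifting, every element of $\operatorname{Ext}^j_A(X,Y)$ has the form $q\delta p$ for an extension
$$\delta:\quad0\to U\to E\to V\to0.$$
By (2), $F$ sends projectives to modules with $\operatorname{pd}\le t$ and injectives to modules with $\operatorname{id}\le t$. So dimension shifting also works over $B$: for $i>t$, composition with $Fp$ is injective on $\operatorname{Ext}^i_B(FV,-)$, and composition with $Fq$ is injective on $\operatorname{Ext}^i_B(-,FU)$.

Suppose that $F(q\delta p)=0$. Cancelling $Fq$ gives $F\delta\cdot Fp=0$. For any $\gamma\in\operatorname{Ext}_B^i(FU,FY)$ with $i\ge t$, cancelling $Fp$ in $\gamma\cdot F\delta\cdot Fp=0$ gives $\gamma\cdot F\delta=0$. So these connecting maps of $F\delta$ vanish, and
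$$0\to\operatorname{Ext}^n_B(FV,FY)\to\operatorname{Ext}^n_B(FE,FY)\to\operatorname{Ext}^n_B(FU,FY)\to0\tag{3}$$
is exact. By (E), the terms of the exact sequence
$$\operatorname{Ext}^n_A(V,Y)\to\operatorname{Ext}^n_A(E,Y)\to\operatorname{Ext}^n_A(U,Y)$$
have the same dimensions as those of (3). Its second map is therefore onto, so the next connecting map is zero. In particular $q\delta=0$, and hence $q\delta p=0$.

### Step 3. The singular equivalence

Applied termwise, $F$ gives a triangle functor between the bounded derived categories. It preserves perfect complexes by (2), so it induces $F:D_{sg}(A)\to D_{sg}(B)$. This functor is essentially surjective, because every object is a shift of a module.

Let $X,Y$ be $A$-modules and $i\in\mathbb Z$. Choose exact sequences $0\to Y_{n+1}\to P_n\to Y_n\to0$ with $Y_0=Y$ and $P_n$ projective. Since $\operatorname{pd}FP_n\le t$, Lemma 1 applies both to these sequences and to their images under $F$. We obtain a square
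$$\begin{array}{ccc}
\varinjlim_n\operatorname{Ext}_A^{i+n}(X,Y_n)&\xrightarrow{\ \sim\ }&\operatorname{Hom}_{D_{sg}(A)}(X,Y[i])\\
\downarrow{\scriptstyle F}&&\downarrow{\scriptstyle F}\\
\varinjlim_n\operatorname{Ext}_B^{i+n}(FX,FY_n)&\xrightarrow{\ \sim\ }&\operatorname{Hom}_{D_{sg}(B)}(FX,FY[i]).
\end{array}$$
It commutes because $F$ preserves connecting morphisms. The left arrow is bijective by Step 2, so the right arrow is bijective too. As every object is a shift of a module, $F:D_{sg}(A)\to D_{sg}(B)$ is fully faithful, and hence an equivalence.

### Step 4. Gorenstein projectives, defect categories, ARC and GPC

We claim that for every $X\in D_{sg}(A)$,
$$X\in\mathcal U_A\ \Longrightarrow\ FX[-t]\in\mathcal U_B,\qquad\quad FX\in\mathcal U_B\ \Longrightarrow\ X[-t]\in\mathcal U_A.\tag{4}$$

For the first implication, let $X\cong M$ with $M\in{}^\perp A$. Choose a module $C$ with $FC\cong B$. Then $\operatorname{pd}C<\infty$ by (2), so (E) and (1) give
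$$\operatorname{Ext}^j_B(FM,B)\cong\operatorname{Ext}^j_A(M,C)=0\qquad(j>t).$$
Hence $FX[-t]\cong\Omega^tFM\in{}^\perp B$.

For the second, essential surjectivity gives a module $M$ with $FM\in{}^\perp B$ and $FX\cong FM$. Then $X\cong M$ by Step 3. Since $\operatorname{pd}FA<\infty$, (E) and (1) give
$$\operatorname{Ext}^j_A(M,A)\cong\operatorname{Ext}^j_B(FM,FA)=0\qquad(j>t).$$
Hence $X[-t]\cong\Omega^tM\in{}^\perp A$. This proves (4).

By (4), all shifts of $X$ lie in $\mathcal U_A$ if and only if all shifts of $FX$ lie in $\mathcal U_B$. By Lemma 2(a), this means
$$X\in\mathcal G_A\iff FX\in\mathcal G_B.\tag{5}$$
The equivalence of Step 3 therefore restricts to a triangle equivalence $\underline{\operatorname{Gproj}}\,A\simeq\underline{\operatorname{Gproj}}\,B$. On the quotients it induces $D_{def}(A)\simeq D_{def}(B)$.

Finally, shifts and triangle equivalences preserve and reflect nonzero presilting objects. By Lemma 2(b), the assertion about ARC follows from (4), and the assertion about GPC follows from (5). ∎

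## 4. Remarks on the hypotheses

These remarks are not used in the proof.

**Noetherian rings.** The ground field was used only for GSC and in Step 2. Under reading (i), the same proof therefore gives the three equivalences and the transfer of ARC and GPC for arbitrary left noetherian rings $A$ and $B$.

**Abstract isomorphisms of abelian groups do not suffice.** Let
$$A=\mathbb C[x]/(x^4)\times M_2(\mathbb C),\qquad B=\mathbb C[y]/(y^2),$$
and let $F$ be restriction along $y\mapsto(x^2,e_{12})$. It has both adjoints. Write $S$ for the simple $B$-module. The modules $\mathbb C[x]/(x^a)$ for $a=1,2,3,4$ restrict to $S$, $S^2$, $S\oplus B$ and $B^2$, and the simple $M_2(\mathbb C)$-module restricts to $B$. Thus $F$ is essentially surjective, and it preserves and reflects projectivity.

Over either algebra, for $j>0$, the group $\operatorname{Ext}^j(X,Y)$ is nonzero exactly when neither $X$ nor $Y$ is projective. All nonzero finite dimensional complex vector spaces are isomorphic as abelian groups, so (E) holds as an isomorphism of groups. But $D_{sg}(A)=\underline{\operatorname{mod}}\,A$ has three indecomposable objects, while $D_{sg}(B)=\underline{\operatorname{mod}}\,B$ has one.

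**In (ii), the functor must be linear.** Let $k=\mathbb Q(s)$ and $A=B=k[x]/(x^2)$. Let $F$ be extension of scalars along the degree two field embedding $\sigma:k\to k$, $s\mapsto s^2$. Restriction along $\sigma$ is adjoint to $F$ on both sides. We have $FX\cong X$ for every module $X$, so $F$ is essentially surjective and (E) holds as an isomorphism of vector spaces. But $F$ acts on $\operatorname{End}_{D_{sg}(A)}(k)=k$ by $\sigma$, so the induced functor is not full.
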